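\documentclass[12pt]{amsart}
\newtheorem*{theorem}{Theorem}
\newtheorem*{fact}{Fact}
\begin{document}

\title[Lifting Sylows by counting]{Lifting Sylows by counting\\
A postscript to ``Liftez les Sylows!''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Poizat and Wagner on lifting Sylow
subgroups through definable quotients of small or periodic stable groups.
Finite quotients are handled by counting, and the L\"owenheim--Skolem theorem
replaces the analysis of the structure of a Sylow subgroup.
\end{abstract}

\maketitle

Between finite groups, a surjective homomorphism carries Sylow subgroups to
Sylow subgroups, as one sees by comparing indices. In an infinite group a
\emph{Sylow $p$-subgroup} is just a maximal $p$-subgroup, a $p$-group being one
in which every element has order a power of the prime $p$. There is then no
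general reason for maximality to survive in a quotient.

Poizat and Wagner \cite{pw00} showed that it does survive in the following
situation. Groups may carry additional structure. Recall that a structure is
\emph{small} if there are only countably many complete types over each finite
set of parameters; in particular, omega-stable groups are stable and small.

\begin{theorem}
Let $G$ be a group and $p$ a prime such that
\[
(*)\qquad
\begin{array}{l}
\text{$G$ is stable, and is small or periodic;}\\
\text{$p=2$, or $G$ is soluble-by-finite.}
\end{array}
\]
For every definable normal subgroup $H$ of $G$, the projection $G\to G/H$ maps
the set of Sylow $p$-subgroups of $G$ onto that of $G/H$.
\end{theorem}

The words ``small or periodic'' are not repeated for the soluble-by-finite case
in the statement of \cite{pw00}. They are used in its proof, however, and the
projection of $\mathbb Z$ onto $\mathbb Z/2\mathbb Z$, which is mentioned
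there, shows that they cannot be omitted.

Our starting point is the same as that of \cite{pw00}, namely the Sylow theorem
for stable groups proved in \cite{pw93} (see also \cite[Section 1.5]{wa97}). It
is the only result about stable groups that the proof will quote.

\begin{fact}
In a group satisfying $(*)$, the Sylow $p$-subgroups are locally finite, and any
two of them are conjugate.
\end{fact}

From there, Poizat and Wagner lift definable $p$-groups of finite exponent by
induction on their nilpotency class, and then show that a Sylow subgroup is the
union of a countable chain of such groups. This takes the nilpotency of a
subgroup of finite index, a definable nilpotent envelope for it, a bound on its
exponent modulo its centre, and a lemma ensuring that its elements of order at
most $p^n$ form a subgroup for large $n$. To lift single elements they also use
a decomposition of small abelian groups. A later treatment by Deloro and Jaligot
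\cite[\S2.2]{dj16} concerns only groups of finite Morley rank with no infinite
elementary abelian $p$-subgroup.

The reason for the present note is that none of this structure is needed. We may
assume that $G$ is countable, and then a Sylow subgroup is automatically the
union of a chain of \emph{finite} groups. These lift by Jordan's observation
\cite{jo72} that the conjugates of a proper subgroup never cover a finite group.
Two ideas are retained from \cite{pw00}: lifting an element inside a definable
abelian group, and lifting a chain one term at a time. Chains of finite
subgroups and reductions to the countable case are also familiar tools in the
Sylow theory of locally finite groups \cite{ha72,kw73}.

\medskip

From now on ``Sylow'' means Sylow $p$-subgroup, and a bar denotes the image
modulo $H$. By Zorn's lemma, every $p$-subgroup lies in a Sylow. We forget all
structure on $G$ except the group operations and a predicate for $H$, so that
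the language is finite. This preserves $(*)$, because stability and smallness
pass to structures interpretable with finitely many parameters. For the same
reason $(*)$ holds in $\overline G$ and in every definable subgroup of $G$. It
clearly holds in every elementary substructure of $G$ as well.

\medskip\noindent
(1) \emph{Every $p$-element $\overline g$ of $\overline G$ is the image of a
$p$-element of $G$.}

\smallskip
If $g$ has finite order, its $p$-part will do. Otherwise $G$ is not periodic, so
it is small. Let $q$ be the order of $\overline g$, and put
\[
B=H\cap Z(C_G(g)),\qquad B_k=\{b^{q^k}:b\in B\}\quad(k\ge0).
\]
The group $B$ is abelian, commutes with $g$ and contains $g^q$, and the $B_k$
form a descending chain of $g$-definable subgroups. If $g^{q^k}=b^{q^k}$ for
some $k$ and some $b\in B$, then $gb^{-1}$ is the required $p$-element. If not,
then $a_k=g^{q^{k+1}}$ lies in $B_k\setminus B_{k+1}$ for every $k$. So for each
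sequence $\varepsilon\in\{0,1\}^\omega$ the $g$-definable cosets
\[
a_0^{\varepsilon_0}\cdots a_k^{\varepsilon_k}B_{k+1}\qquad(k\ge0)
\]
form a descending chain, and two sequences which first differ at $k$ give
disjoint cosets at that stage. This yields $2^{\aleph_0}$ types over $g$,
contradicting smallness.

\medskip\noindent
(2) \emph{If $\overline G$ is a finite $p$-group, every Sylow $S$ of $G$ maps
onto it.}

\smallskip
By the Fact, every $p$-element of $G$ lies in a conjugate of $S$. Hence, by (1),
the conjugates of $\overline S$ cover $\overline G$. If $\overline S$ has index
$m$, there are at most $m$ of them, and they share the identity. So
\[
m\,|\overline S|=|\overline G|\le 1+m\,(|\overline S|-1),
\]
which forces $m=1$.

\medskip\noindent
(3) \emph{If $G$ is countable, the image of every Sylow $S$ of $G$ is a Sylow
of $\overline G$.}

\smallskip
Take a Sylow $\Sigma$ of $\overline G$. Being countable and locally finite, it
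is the union of a chain $\Sigma_0\le\Sigma_1\le\cdots$ of finite groups. The
preimage $K_n$ of $\Sigma_n$ is a finite union of cosets of $H$, so it is
definable. Choose successively Sylows $S_n$ of $K_n$ with
$S_0\le S_1\le\cdots$. By (2), applied to $K_n$, we have
$\overline{S_n}=\Sigma_n$. The union of the $S_n$ is a $p$-group, so it lies in
a conjugate $S^x$ of $S$. The $p$-group $\overline{S^x}$ contains $\Sigma$, and
therefore equals it. Thus $\overline S$ is conjugate to $\Sigma$, and is a
Sylow.

\medskip\noindent
(4) \emph{The same holds whatever the cardinality of $G$.}

\smallskip
Let $S$ be a Sylow of $G$, let $\Sigma$ be a $p$-subgroup of $\overline G$
containing $\overline S$, and let $g\in G$ satisfy $\overline g\in\Sigma$. We
must show that $\overline g\in\overline S$.

For each $x\in G\setminus S$, the group $\langle S,x\rangle$ has an element
which is not a $p$-element. So there is a finite set $F_x\subseteq S$ such that
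$\langle F_x,x\rangle$ is not a $p$-group. By the L\"owenheim--Skolem theorem,
choose countable elementary substructures $G_0\subseteq G_1\subseteq\cdots$ of
$G$ such that $g\in G_0$ and $F_x\subseteq G_{n+1}$ for all
$x\in G_n\setminus S$. Their union $M$ is a countable elementary substructure
of $G$. Moreover $S\cap M$ is a Sylow of $M$, since it contains $F_x$ for every
$x\in M\setminus S$.

Identify $M/(H\cap M)$ with the subgroup $\overline M$ of $\overline G$. By (3),
applied to $M$, the group $\overline{S\cap M}$ is a Sylow of $\overline M$. It
lies in the $p$-group $\Sigma\cap\overline M$, so the two coincide, and
\[
\overline g\in\Sigma\cap\overline M=\overline{S\cap M}\le\overline S.
\]

\medskip
Thus Sylows map to Sylows. Conversely, fix a Sylow $S$ of $G$. By (4) and the
Fact, every Sylow of $\overline G$ is conjugate to $\overline S$, and so is the
image of a conjugate of $S$. This proves the Theorem.\qed

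\medskip
Notice finally that steps (1)--(4) never use nilpotency, not even that of finite
$p$-groups. They remain valid with a set of primes $\pi$ in place of $p$,
provided that maximal $\pi$-subgroups are locally finite and conjugate in
$\overline G$ and in the definable subgroups of the elementary substructures of
$G$ (including $G$ itself).

\end{document}
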